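# Endpoint multilinear restricted weak type extrapolation in one step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the limited range endpoint extrapolation theorem of Li, Luque and Ombrosi. All $m$ input functions are majorized by a single maximal function. This gives an explicit vector weight, to which the hypothesis is applied once. The only fact about weights that we use is the reverse Hölder inequality for one $A_1$ weight.

## 1. Introduction

### Notation

A *weight* is a measurable function on $\mathbb R^n$ that is positive and finite almost everywhere. Cubes are open, with sides parallel to the axes. We write $\langle f\rangle_Q=|Q|^{-1}\int_Q f$ and $\sigma(E)=\int_E\sigma$, and $\inf_Q$ denotes the essential infimum on $Q$. Lorentz quasi-norms are normalized by
$$
\|f\|_{L^{q,\alpha}(\sigma)}=\big\|\,t\,\sigma(\{|f|>t\})^{1/q}\big\|_{L^\alpha((0,\infty),\,dt/t)} .
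$$
The space $L^{q,\infty}(Q)$ is taken with respect to $dx/|Q|$, and $L^{\infty,\infty}=L^\infty$.

Fix exponents $1\le r_i\le p_i<\infty$ and $0<\alpha_i\le p_i$ for $1\le i\le m$, and put
$$
\frac1p=\sum_{i=1}^m\frac1{p_i},\qquad \frac1R=\sum_{i=1}^m\frac1{r_i},\qquad \theta_i=\frac1{r_i}-\frac1{p_i},\qquad \beta_i=\frac{\alpha_ir_i}{p_i}.
$$
Fix also $1\le r_{m+1}<\infty$ such that $s:=r_{m+1}'>p$, and put
$$
\frac1\delta=\frac1p-\frac1s,\qquad \frac1\rho=\frac1R-\frac1s .
$$
Then
$$
\theta:=\sum_{i=1}^m\theta_i=\frac1R-\frac1p=\frac1\rho-\frac1\delta. \tag{1}
$$

For $m$-tuples of weights $\vec w$ and $\vec v$, let $w=\prod_i w_i^{p/p_i}$ and $v=\prod_i v_i^{R/r_i}$. The restricted class $A^{\mathcal R}_{\vec p,\vec r}$ is defined by
$$
[\vec w]_{\mathcal R}:=\sup_Q\ \langle w^{\delta/p}\rangle_Q^{1/\delta}\prod_{i=1}^m\big\|w_i^{-1/p_i}\big\|_{L^{1/\theta_i,\infty}(Q)}<\infty .
$$
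The endpoint class $A_{(r_1,\dots,r_m),\vec r}$ is defined by
$$
[\vec v]_{\mathrm{end}}:=\sup_Q\ \langle v^{\rho/R}\rangle_Q^{1/\rho}\prod_{i=1}^m\big(\inf_Q v_i\big)^{-1/r_i}<\infty .
$$
In the notation of [LLO], $R=\widetilde r$, $\delta=\delta_{m+1}$ and $\theta_i=1/\delta_i$.

### The theorem

**Theorem 1** (Li, Luque and Ombrosi [LLO, Theorem 1.2]). *Let $g,f_1,\dots,f_m$ be measurable and let $\Phi$ be nondecreasing. Suppose that for all $\vec w\in A^{\mathcal R}_{\vec p,\vec r}$,*
$$
\|g\|_{L^{p,\infty}(w)}\le\Phi([\vec w]_{\mathcal R})\prod_{i=1}^m\|f_i\|_{L^{p_i,\alpha_i}(w_i)}. \tag{2}
$$
*Then, whenever $[\vec v]_{\mathrm{end}}\le K<\infty$ and $f_i\in L^{r_i,\beta_i}(v_i)$ for all $i$,*
$$
\|g\|_{L^{R,\infty}(v)}\le C\,\Phi(C)\prod_{i=1}^m\|f_i\|_{L^{r_i,\beta_i}(v_i)}, \tag{3}
$$
*where $C$ depends only on $n$, $K$ and the exponents.*

In [LLO] both inequalities are written with $\lesssim$. The function $\Phi$ expresses the usual convention on the implicit constant. Corollary 4 shows that this convention can be dropped.

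### Previous work

The linear theorem is due to Carro, Grafakos and Soria [CGS]. Roure-Perdices [R] developed multi-variable versions based on Sawyer-type inequalities, including extrapolation for vector weights from $(p_1,1,\dots,1)$ to $(1,\dots,1)$.

To my knowledge, the only previous proof of Theorem 1 is that of [LLO]. Following the scheme of [D] and [LMO], it lowers one exponent at a time. It has four ingredients:

- an off-diagonal, limited range extrapolation theorem for auxiliary classes $\widehat A_{p,q}(\mu)$ [LLO, Theorem 2.2];
- a structure theorem relating those classes to $A^{\mathcal R}_{\vec p,\vec r}$, where $\mu$ is built from the $m-1$ weights held fixed [LLO, Proposition 3.1];
- a proof that $\mu\in A_\infty$ [LLO, Lemma 3.2];
- the Sawyer-type inequality of Cruz-Uribe, Martell and Pérez [CMP], extended to a base measure $\mu\in A_\infty$ and quoted without proof [LLO, Lemma 2.1].

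### What is new

The contribution of this note is the proof. We lower all exponents at once, using **the same majorant in every variable**:
$$
w_i^{1/p_i}=v_i^{1/r_i}\,G^{-\theta_i},\qquad G\ge\sum_{j=1}^m|f_j|^{r_j}v_j .
$$
Since $G$ does not depend on $i$, its powers add up as in (1), and the condition $[\vec w]_{\mathcal R}\le C$ follows by multiplying $m+1$ inequalities. The iteration and the first three ingredients above are no longer needed.

The fourth ingredient becomes elementary. In [LLO], general $A_\infty$ measures enter through the intermediate exponents $(p_1,\dots,p_k,r_{k+1},\dots,r_m)$. We never pass through those exponents, and $G$ is built from the single weight $u=v^{\rho/R}$, which is in $A_1$. For such a weight, the required maximal inequality has a short proof by Vitali's lemma, given in full in Section 2.

Several ideas are borrowed. Lowering a weight by a negative power of a maximal function, and the computations in Proposition 3(ii) and (iii), come from [CGS] and are also used in [LLO]. Lemma 2(b) is a mixed weak type inequality of the kind introduced in [MW] and [S]. As a statement, it is a special case of inequalities in [R] and [LLO]. The localization in Lemma 2(c) is standard and also appears in [LLO]. For strong type extrapolation, all variables were treated simultaneously by Nieraeth [N], by a different method.

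### Tools

Besides the Lebesgue differentiation theorem, we use three textbook facts.

- **Lorentz embedding.** If $0<\beta\le q<\infty$, then $\|f\|_{L^q(\sigma)}\le c_{q,\beta}\|f\|_{L^{q,\beta}(\sigma)}$.
- **Vitali's lemma.** A family of cubes of bounded side length has a countable disjoint subfamily $\{Q_k\}$ such that each cube of the family lies in some $5Q_k$.
- **Reverse Hölder inequality for $A_1$.** If a weight $u$ satisfies $\langle u\rangle_Q\le A\inf_Qu$ for all cubes, then there are $\varepsilon,C>0$, depending only on $n$ and $A$, such that for all cubes
$$
\langle u^{1+\varepsilon}\rangle_Q\le C\big(\inf_Qu\big)^{1+\varepsilon}. \tag{4}
$$

The short classical proof of (4) is recalled in the appendix.

## 2. A maximal function

Let $u$ be a weight and write $b_Q=\inf_Qu$. Assume that $\langle u\rangle_Q\le Ab_Q$ for all cubes, so that $0<b_Q<\infty$. For $0\le F\in L^1(\mathbb R^n)$ define the lower semicontinuous function
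$$
NF(x)=\sup_{Q\ni x}\frac{\langle F\rangle_Q}{b_Q}.
$$

**Lemma 2.** *The following hold, with $C$ depending only on $n$ and $A$.*

(a) *$F\le u\,NF$ almost everywhere.*

(b) *For $0\le a\le1$ and $t>0$,*
$$
\int_{\{u\,NF>t\,u^a\}}u^a\le\frac Ct\|F\|_1 .
$$
*In particular, $NF<\infty$ almost everywhere.*

(c) *For every cube $Q$,*
$$
\|u\,NF\|_{L^{1,\infty}(Q)}\le C\,\langle u\rangle_Q\,\inf_QNF .
$$

*Proof.* (a) We have $NF(x)\ge\langle F\rangle_Q/\langle u\rangle_Q$ for $Q\ni x$. Let $Q$ shrink to $x$.

(b) By monotone convergence, we may restrict the supremum defining $NF$ to cubes of side at most $L$, and prove a bound independent of $L$. For integers $j\ge0$ put
$$
S_j(Q)=\{x\in Q:\ u(x)\ge2^jb_Q\}.
$$
If $Q\subset P$, then $b_P\le b_Q$, and hence $S_j(Q)\subset S_j(P)$. By (4),
$$
\int_{S_j(Q)}u^a\le(2^jb_Q)^{a-1-\varepsilon}\int_Qu^{1+\varepsilon}\le C\,2^{-j\varepsilon}\,2^{-j(1-a)}b_Q^a|Q|. \tag{5}
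$$

Let $x$ be a Lebesgue point of $u$ in $E=\{u\,NF>tu^a\}$. Choose $Q\ni x$ with $\langle F\rangle_Q>t\,u(x)^{a-1}b_Q$. Since $u(x)\ge b_Q$, there is $j\ge0$ with $2^jb_Q\le u(x)<2^{j+1}b_Q$. Then $x\in S_j(Q)$ and
$$
2^{-j(1-a)}b_Q^a|Q|\le\frac2t\int_QF. \tag{6}
$$

For each $j$, apply Vitali's lemma to the cubes of side at most $L$ that satisfy (6), obtaining a disjoint family $\{Q_{j,k}\}_k$. Since $S_j(Q)$ increases with $Q$, the sets $S_j(5Q_{j,k})$ cover almost all of $E$. Using (5), then $b_{5Q}\le b_Q$, and then (6), we get
$$
\int_Eu^a\le\sum_{j,k}\int_{S_j(5Q_{j,k})}u^a\le\frac Ct\sum_{j\ge0}2^{-j\varepsilon}\sum_k\int_{Q_{j,k}}F\le\frac Ct\|F\|_1 .
$$

(c) Let $h=\inf_QNF$. Every cube $P\supset Q$ satisfies $\langle F\rangle_P\le hb_P$. In particular,
$$
\int_{3Q}F\le 3^n|Q|\,h\,b_{3Q}\le3^nh\int_Qu .
$$
If a cube $P$ meets $Q$, then $P\subset3Q$ or $Q\subset3P$. In the second case $\langle F\rangle_P\le3^n\langle F\rangle_{3P}\le3^nhb_{3P}\le3^nhb_P$. Therefore
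$$
u\,NF\le\max\{u\,N(F\chi_{3Q}),\ 3^nhu\}\quad\text{on }Q.
$$
By (b) with $a=0$ and Chebyshev's inequality, for all $t>0$,
$$
t\,|\{x\in Q:u\,NF>t\}|\le C\int_{3Q}F+3^nh\int_Qu\le Ch\int_Qu .
$$
Divide by $|Q|$. ∎

## 3. Proof of Theorem 1

From now on $C$ depends only on $n$, $K$ and the exponents. Let $[\vec v]_{\mathrm{end}}\le K$ and put $u=v^{\rho/R}=\prod_iv_i^{\rho/r_i}$. For every cube,
$$
\langle u\rangle_Q^{1/\rho}\le K\prod_{i=1}^m\big(\inf_Qv_i\big)^{1/r_i}\le K\big(\inf_Qu\big)^{1/\rho}. \tag{7}
$$
So Lemma 2 applies with $A=K^\rho$.

Let $F\ge0$ satisfy $0<\|F\|_1<\infty$. Then $0<\inf_QNF<\infty$ for every cube $Q$. Define the weights
$$
G=u\,NF,\qquad w_i^{1/p_i}=v_i^{1/r_i}\,G^{-\theta_i}\quad(1\le i\le m). \tag{8}
$$
Multiplying over $i$ gives $w^{1/p}=v^{1/R}G^{-\theta}$. By (1) and $v^{1/R}=u^{1/\rho}$, this can be written in two ways:
$$
w^{1/p}=u^{1/\delta}(NF)^{-\theta}=v^{1/p}\,(v/G)^{\theta}. \tag{9}
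$$

**Proposition 3.** *The weights (8) have the following properties.*

(i) *$[\vec w]_{\mathcal R}\le C$.*

(ii) *If $|f|^{r_i}v_i\le F$, then $\|f\|_{L^{p_i,\alpha_i}(w_i)}\le\|f\|_{L^{r_i,\beta_i}(v_i)}^{r_i/p_i}$.*

(iii) *For every measurable $g$, $\ \|g\|_{L^{R,\infty}(v)}\le(1+C\|F\|_1)^{1/R}\,\|g\|_{L^{p,\infty}(w)}$.*

*Proof.* (i) Fix $Q$ and let $h=\inf_QNF$. The first formula in (9) gives
$$
\langle w^{\delta/p}\rangle_Q^{1/\delta}\le\langle u\rangle_Q^{1/\delta}\,h^{-\theta}.
$$
For each $i$, including those with $\theta_i=0$, (8) and Lemma 2(c) give
$$
\big\|w_i^{-1/p_i}\big\|_{L^{1/\theta_i,\infty}(Q)}\le\big(\inf_Qv_i\big)^{-1/r_i}\|G\|_{L^{1,\infty}(Q)}^{\theta_i}\le\big(\inf_Qv_i\big)^{-1/r_i}\big(C\langle u\rangle_Q\,h\big)^{\theta_i}.
$$
Multiply these $m+1$ inequalities. The powers of $h$ cancel, and $\langle u\rangle_Q$ appears with exponent $1/\delta+\theta=1/\rho$. By (7), the product is at most $C^\theta K$.

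(ii) By (8), $w_i=v_i\,(v_i/G)^{p_i/r_i-1}$. By Lemma 2(a), almost everywhere on $\{|f|>t\}$ we have $G\ge F\ge t^{r_i}v_i$, and so $w_i\le t^{r_i-p_i}v_i$ there. Hence
$$
t^{p_i}\,w_i(\{|f|>t\})\le t^{r_i}\,v_i(\{|f|>t\}).
$$
Raise this to the power $\alpha_i/p_i=\beta_i/r_i$ and integrate against $dt/t$.

(iii) By homogeneity it suffices to treat $\|g\|_{L^{p,\infty}(w)}\le1$. Let $\lambda>0$. We have $v=u^a$ with $a=R/\rho=1-R/s\in(0,1]$, so Lemma 2(b) gives
$$
v(\{G>\lambda^Rv\})\le C\lambda^{-R}\|F\|_1 .
$$
Where $G\le\lambda^Rv$, the second formula in (9) gives $v=(G/v)^{p\theta}w\le\lambda^{p-R}w$. Therefore
$$
v(\{|g|>\lambda\})\le C\lambda^{-R}\|F\|_1+\lambda^{p-R}\,w(\{|g|>\lambda\})\le(C\|F\|_1+1)\,\lambda^{-R}.\qquad∎
$$

*Proof of Theorem 1.* Both (2) and (3) are invariant under the scaling
$$
(g,f_1,\dots,f_m)\mapsto(c_1\cdots c_m\,g,\ c_1f_1,\dots,c_mf_m),\qquad c_i>0. \tag{10}
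$$
It therefore suffices to show that $\|g\|_{L^{R,\infty}(v)}\le C\Phi(C)$ when $\|f_i\|_{L^{r_i,\beta_i}(v_i)}\le1$ for all $i$. Take
$$
F=\chi_{(0,1)^n}+\sum_{i=1}^m|f_i|^{r_i}v_i ,
$$
where the first term only ensures that $F\ne0$. Since $\beta_i\le r_i$, the Lorentz embedding gives $\|F\|_1\le C$. Let $\vec w$ be given by (8). Using (iii), then the hypothesis (2) together with (i), and then (ii), we obtain
$$
\|g\|_{L^{R,\infty}(v)}\le C\|g\|_{L^{p,\infty}(w)}\le C\Phi(C)\prod_{i=1}^m\|f_i\|_{L^{p_i,\alpha_i}(w_i)}\le C\Phi(C).\qquad∎
$$

## 4. Complements

The proof of Theorem 1 is complete. This section shows that the same argument covers the other ways of reading its statement.

### Arbitrary dependence on the weight

One function $F$ can majorize countably many tuples at once. As a result, no control of the constant in (2) by $[\vec w]_{\mathcal R}$ is needed.

**Corollary 4.** *Let $\mathcal F$ be a family of tuples $(g,f_1,\dots,f_m)$. Suppose that for each $\vec w\in A^{\mathcal R}_{\vec p,\vec r}$, inequality (2) holds on $\mathcal F$ with some finite constant $B(\vec w)$ in place of $\Phi([\vec w]_{\mathcal R})$. Then for each $\vec v\in A_{(r_1,\dots,r_m),\vec r}$, inequality (3) holds, with some finite constant $B'(\vec v)$ in place of $C\Phi(C)$, for all tuples in $\mathcal F$ with $f_i\in L^{r_i,\beta_i}(v_i)$.*

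*Proof.* Suppose this fails for some $\vec v$. After rescaling by (10), we find tuples $(g^k,f_1^k,\dots,f_m^k)$, $k\ge1$, that satisfy the hypothesis and have
$$
\|f_i^k\|_{L^{r_i,\beta_i}(v_i)}\le2^{-k},\qquad \|g^k\|_{L^{R,\infty}(v)}\ge k .
$$
The function $F=\chi_{(0,1)^n}+\sum_{k,i}|f_i^k|^{r_i}v_i$ is integrable. For the corresponding $\vec w$, Proposition 3 gives
$$
\|g^k\|_{L^{R,\infty}(v)}\le(1+C\|F\|_1)^{1/R}B(\vec w)\quad\text{for all }k,
$$
a contradiction. ∎

### The full range case

Theorem 1.1 of [LLO] is the case $r_1=\dots=r_{m+1}=1$, $\alpha_i=1$. Its class $A^{\mathcal R}_{\vec p}$ is defined with the factors $\|\chi_Qw_i^{-1}\|_{L^{p_i',\infty}(w_i/|Q|)}$ in place of $D_i=\|w_i^{-1/p_i}\|_{L^{p_i',\infty}(Q)}$.

These factors are at most $D_i$. For $p_i=1$ the two quantities are equal. For $p_i>1$ and $y>0$,
$$
w_i(Q\cap\{w_i<y\})\le y\,|Q\cap\{w_i<y\}|\le y\cdot D_i^{p_i'}y^{p_i'/p_i}|Q|=(D_iy)^{p_i'}|Q| ,
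$$
which is the claimed bound. So the hypothesis of that theorem implies (2), and its conclusion is (3).

### Local integrability

We did not require the individual weights to be locally integrable. The proof also works if this is required of both $\vec v$ and $\vec w$. Add to $F$ the function $\varphi\sum_iv_i$, where $\varphi>0$ is continuous and $\int\varphi\sum_iv_i\le1$. Then $w_i\le\varphi^{1-p_i/r_i}v_i$, which is locally integrable.

## Appendix: the classical proof of (4)

Write $b=\inf_Qu$ and let $\lambda\ge Ab$, so that $\lambda\ge\langle u\rangle_Q$. The maximal dyadic subcubes $P$ of $Q$ with $\langle u\rangle_P>\lambda$ cover almost all of $Q\cap\{u>\lambda\}$. Each satisfies $\langle u\rangle_P\le2^n\lambda$, and $Au>\lambda$ almost everywhere on $P$. Thus
$$
u(Q\cap\{u>\lambda\})\le2^n\lambda\,|Q\cap\{Au>\lambda\}| .
$$
For $\lambda<Ab$, bound the left side by $u(Q)\le Ab|Q|$ instead. Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $0<\lambda<L$. The finite quantity $I_L=\int_Qu\min(u,L)^\varepsilon$ then satisfies
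$$
I_L\le(Ab)^{1+\varepsilon}|Q|+2^n\varepsilon\int_Q\min(Au,L)^{1+\varepsilon}\le(Ab)^{1+\varepsilon}|Q|+2^n\varepsilon A^{1+\varepsilon}I_L .
$$
Since $A\ge1$, the choice $\varepsilon=2^{-n-1}A^{-2}$ makes the last term at most $I_L/2$. Absorb it and let $L\to\infty$. ∎
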